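# Dichotomy of isotropic spin chains for conserved quantities of extensive body order and beyond half the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiraishi and Yamaguchi showed that one operator, $D^3$, decides whether a nearest-neighbor isotropic spin-$S$ ring of $N$ sites has nontrivial conserved quantities supported on intervals shorter than $N/2$. We prove that the same operator controls two much larger classes. If $D^3\neq0$, every conserved quantity whose terms involve at most $N/3$ sites, placed anywhere on the ring, is a polynomial in the Hamiltonian and the on-site symmetry generators. Every conserved quantity supported on intervals of up to $2N/3-1$ sites is such a polynomial of degree at most two. Both statements hold for all $S$ and all couplings with $D^3\ne0$.

---

*Introduction.*—Non-integrability of a spin chain can be established rigorously by showing that it has no local conserved quantities other than the obvious ones. This approach began with Shiraishi [1], and Hokkyo [2] turned it into a general test.

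For isotropic chains, Shiraishi and Yamaguchi [3] proved a dichotomy of the kind conjectured by Grabowski and Mathieu [4]: either the Reshetikhin condition holds, or there is no nontrivial conserved quantity of contiguous support $3\le k\le N/2-1$. The integrable alternative is now well understood. The Reshetikhin condition yields a commuting hierarchy [5] and a solution of the Yang-Baxter equation [6].

The non-integrable alternative is still limited in two ways, as are recent results for other chains [7,8]. First, size is measured by the length of an interval. A three-body operator with widely separated sites is therefore not covered. Such operators can be hidden charges: the spin-1/2 Heisenberg ring conserves $\sum_{x<y<z}\boldsymbol S_x\cdot(\boldsymbol S_y\times\boldsymbol S_z)$, which is a coefficient of its transfer matrix.

Second, the proofs stop at $k=N/2$. Just beyond this length $H^2$ appears, and an operator can have two large gaps, so it no longer has well-defined ends. Chiba [9] discussed this obstacle for the mixed-field Ising chain. He anticipated that the next regime, extending to about $2N/3$, contains only quadratic polynomials in $H$.

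In this Letter we go past both limitations for all isotropic chains. We classify the conserved quantities up to body order $N/3$, and we prove the isotropic counterpart of Chiba's expectation. The main new tool is a generating polynomial for the gaps between clusters of operators. It turns the conservation law into an equation controlled by an $\mathfrak{sl}_2$ lowering and raising argument.

*Setup and main result.*—Consider a ring of $N\ge9$ spins $S$ with

$$H=\sum_i h_{i,i+1},\qquad h=\sum_{p=1}^{2S}J_p(\boldsymbol S_1\cdot\boldsymbol S_2)^p+\text{const}.$$

The $J_p$ are real and not all zero, and the constant makes $h$ traceless. As in Ref. [3], put

$$D=[[h_{12},h_{23}],\,h_{12}+h_{23}],$$

and let $D^3$ be the part of $D$ acting nontrivially on both site 1 and site 3.

Let $\mathfrak s$ be the space of traceless one-site operators. Every operator has a unique expansion $Q=\sum_sQ_s$ over sets $s$ of sites, with $Q_s\in\mathfrak s^{\otimes s}$. We call $Q$ *$w$-body* if each $s$ that occurs has at most $w$ elements. We call it *$k$-local* if each such $s$ lies in an arc of at most $k$ sites. Translation invariance of $Q$ is not assumed. The on-site symmetries are

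$$\mathfrak g=\{g\in\mathfrak s:[g_1+g_2,h]=0\},\qquad \hat g=\sum_i g_i .$$

**Theorem.**

- *If $D^3=0$, the chain has the full hierarchy of local conserved quantities. Its three-body member is not a polynomial in $H$ and the $\hat g$.*
- *If $D^3\neq0$, the following hold.*

  *(a) Every $w$-body conserved quantity with $w\le N/3$ is a linear combination of products $H^a\hat g^{(1)}\cdots\hat g^{(b)}$ with $g^{(i)}\in\mathfrak g$ and $2a+b\le w$.*

  *(b) Every $k$-local conserved quantity with $k\le 2N/3-1$ is a linear combination of such products with $a+b\le2$.*

  *(c) No nonzero operator in either class satisfies $[H,Q]=\omega Q$ with $\omega\neq0$.*

The first item is known [3,5] and is included to complete the dichotomy. The second is our result.

*Implications of the main theorem.*—Part (b) raises the range of Ref. [3] from $N/2-1$ to $2N/3-1$. When $3$ divides $N$, this range is optimal to within one site, because $(S^z_{\rm tot})^3$ is $(2N/3+1)$-local and is not quadratic.

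Part (a) removes spatial locality altogether. For example, in the Heisenberg chain with $S\ge1$, a conserved quantity that is not a polynomial in the energy and total spin must contain a term acting on more than a third of all spins.

Part (c) excludes spectrum-generating operators of this size. It also shows that a uniform magnetic field creates no new conserved quantities in either class. Indeed, the components of such a quantity with definite $S^z_{\rm tot}$ charge are eigenoperators of $[H,\cdot\,]$.

*Useful decomposition.*—Under $SU(2)$, $\mathfrak s=\bigoplus_{l=1}^{2S}V^l$, where $V^l$ is spanned by the noncommutative spherical harmonics $Y^{l,\mu}$. We call $SU(2)$-invariant operators *singlets*. In a Hermitian orthonormal basis adapted to the $V^l$,

$$h=\sum_\alpha c_\alpha\,e_\alpha\otimes e_\alpha ,\qquad c_\alpha\ne0,$$

where the $e_\alpha$ span a sum $\mathfrak l$ of some of the $V^l$.

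Let $M=\bigoplus_{\ell\ge1}M_\ell$, where $M_\ell=\mathfrak s^{\otimes\ell}$ consists of the operators that are traceless on each of the sites $1,\dots,\ell$. Define the growth maps $M_\ell\to M_{\ell+1}$ by

$$Rv=[v,h_{\ell,\ell+1}],\qquad Lv=[h_{0,1},v].$$

They commute on $M_\ell$ for $\ell\ge2$. Let $\Theta v$ be the $M_\ell$ component of $[h_{12}+\dots+h_{\ell-1,\ell},v]$. The doubling products are $\Delta^2=h$ and $\Delta^{\ell+1}=R\Delta^\ell=L\Delta^\ell$. We denote their span by $T$. Note also that $Rg=Lg$ for $g\in\mathfrak g$.

A *module* is a space graded by lengths $\ell\ge1$, with two maps $R,L$ that raise the length by one. It has *type $z$* if $R$ is injective and $L=zR$. It is *null* if it has a decreasing chain of submodules, ending at zero, whose quotients all have type 0. Chains may be infinite, provided only finitely many steps are nontrivial up to any given length. On a null module, $R-\kappa L$ is injective for every $\kappa$.

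The four lemmas below are proved in the Supplemental Material.

**Lemma 1.** *Let $D^3\ne0$, and let $C\subset M$ be the submodule generated by $\mathfrak g$ and $h$. Then $M/C$ is null, and $C$ has a null submodule $C'$ such that $C/C'$ has type 1. The singlets of $C$ form $T$, and the kernel of $R-L$ on $M/T$ is $\mathfrak g$.*

A set $s$ splits into *clusters* of consecutive sites, separated by *gaps*. Its *level* is the number of bonds that meet it. For a proper subset this is $|s|$ plus the number of clusters.

A commutator with one bond term can add a site adjacent to $s$, keep $s$, or delete a site that has a neighbor in $s$. The level therefore changes by at most one. It rises only when a cluster grows into a gap of at least two sites. It stays the same when $s$ is kept, or when a one-site gap is filled or opened.

Suppose $[H,Q]=\omega Q$. Both classes in the theorem are translation invariant, so we may take $Q$ to be an eigenvector of translation. Let $\Phi>0$ be its highest level. Consider its components of level $\Phi$ with $m$ clusters, and put

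$$w=\Phi-m,\qquad \delta=w-m,\qquad E=N-\Phi .$$

Mark one cluster as the first. A support is then specified by its first site $x$, the cluster lengths $\ell_j$, and integers $e_j\ge0$ with $\sum_j e_j=E$. Here the gap after cluster $j$ has $e_j+1$ sites. Write $Q_s=\kappa^xq(\ell,e)$ and form the polynomial

$$F(t)=\sum_{\ell,e}q(\ell,e)\prod_{j=1}^m\frac{t_j^{e_j}}{e_j!}.$$

It has degree $E$, and its coefficients lie in $M^{\otimes m}$ with total length $\delta+m$. Define $G(t)$ in the same way from the $m$-cluster components of level $\Phi-1$.

Growth into gap $j$ acts as $\partial_j=\partial/\partial t_j$. The level-$(\Phi+1)$ part of the equation for $Q$ is therefore

$$\mathcal EF=0,\qquad \mathcal E=\sum_{j=1}^m\left(R_j\partial_j-\kappa_jL_j\partial_{j-1}\right).\tag{1}$$

Here $\partial_0=\partial_m$, $\kappa_1=\kappa$, and $\kappa_j=1$ for $j>1$.

If $m$ is the largest number of clusters occurring at level $\Phi$, we also have

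$$\partial_1\cdots\partial_m\Big(\mathcal EG-\sum_j\Theta_jF+\omega F\Big)=0 .\tag{2}$$

To see this, take the level-$\Phi$ outputs with $m$ clusters. The derivatives discard those with a one-site gap, so the opening of a gap does not contribute. The filling of a gap would require $m+1$ clusters at level $\Phi$, which do not occur.

We call the operators $\partial_i-\partial_m$ *differences*.

**Lemma 2.** *Let $W_1,\dots,W_m$ be modules with chains whose quotients have type 0 or 1. Let $F$ solve (1), with degree $E$ and with coefficients in $W_1\otimes\dots\otimes W_m$ of total length $\delta+m$. Its leading part is its first nonzero image in a product of quotients, in lexicographic order.*

*(i) If $E>\delta$ and $F\ne0$, then $\kappa=1$ and all quotients in the leading part have type 1. In particular, no $W_j$ is null.*

*(ii) If $\kappa=1$ and all $W_j$ have type 1, every product of $\delta+1$ differences annihilates $F$.*

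**Lemma 3.** *If $D^3\neq0$ and $\ell\ge3$, then $\Theta\Delta^\ell\notin(R-L)M+C$.*

*Proof for $D^3=0$.*—In this case $D$ is a sum of singlets on the bonds $(1,2)$ and $(2,3)$. Two-site singlets are symmetric under the swap, while $D$ is odd under $1\leftrightarrow3$. Hence $D=X_{23}-X_{12}$ for some $X$, which is the Reshetikhin condition. The hierarchy then follows from Ref. [5]. Its member $\sum_i[h_{i,i+1},h_{i+1,i+2}]$ is nonzero and odd under reflection, whereas $H$ and all $\hat g$ are even.

*Proof for $D^3\neq0$.*—We first assume that $Q$ is at most $N/3$-body. Whenever $F\ne0$, we then have $N\ge3w$, that is,

$$E\ge2\delta+m.\tag{3}$$

**Step 1: every cluster at level $\Phi$ lies in $\mathfrak g\oplus T$.** Take any $m$ with $F\neq0$. By Lemmas 1 and 2(i), $\kappa=1$, and $F$ vanishes when any one tensor slot is reduced modulo $C$. Its coefficients thus lie in $C^{\otimes m}$.

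Let $\mathcal D$ be a product of $\delta+1$ differences. We claim that $\mathcal DF=0$. For $m=1$ there is nothing to prove. For $m\ge2$, the polynomial $\mathcal DF$ solves (1) and has degree $E-\delta-1>\delta$ by (3). It vanishes in $(C/C')^{\otimes m}$ by Lemma 2(ii). All other quotients in the chain of $C$ have type 0, so Lemma 2(i) proves the claim.

Use the coordinates $t_1,\dots,t_{m-1}$ and $\sigma=\sum_jt_j$. The differences become the derivatives with respect to $t_1,\dots,t_{m-1}$. Thus $F$ is divisible by $\sigma^{E-\delta}$.

We will use the following identity. If $P=\sigma^rP_0+O(\sigma^{r+1})$ with $r\ge1$ and $P_0$ independent of $\sigma$, then

$$(R_j\partial_j-L_j\partial_{j-1})P=r\sigma^{r-1}(R_j-L_j)P_0+O(\sigma^r).\tag{4}$$

Reduce slot $j$ of $F$ modulo $T$. If the result is nonzero, let $P$ be its component of greatest length in that slot. At the next length, (1) says that the left side of (4) vanishes. Lemma 1 then forces this greatest length to be one. Since the length-one part of $C$ is $\mathfrak g$, slot $j$ lies in $\mathfrak g\oplus T$.

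**Step 2: only $\mathfrak g$ and $h$ survive.** From now on, $m$ is the largest number of clusters at level $\Phi$. Suppose the greatest length $\ell$ in some slot $j$ of $F$ is at least three.

Put $\tilde F=\partial_1\cdots\partial_mF$, define $\tilde G$ likewise, and reduce slot $j$ modulo $C$. By Step 1, equation (2) becomes

$$\mathcal E\tilde G=\Theta_j\tilde F.\tag{5}$$

Each $\mathcal D$ annihilates the right side, so $\mathcal D\tilde G$ solves (1). It has degree $E-m-\delta\ge\delta$, and its total length is $(\delta-1)+m$. Since $M/C$ is null, Lemma 2(i) gives $\mathcal D\tilde G=0$. Hence $\tilde G$ is divisible by $\sigma^{E+1-m-\delta}$, a positive power of $\sigma$.

The right side of (5) has no length above $\ell$ in slot $j$. By (4) and the injectivity of $R-L$ on $M/C$, the greatest length of $\tilde G$ in that slot is at most $\ell-1$. The length-$\ell$ component of (5) therefore reads

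$$(R_j\partial_j-L_j\partial_{j-1})\tilde G^{(\ell-1)}=\Theta_j\tilde F^{(\ell)},$$

where superscripts give the length in slot $j$.

Now $F^{(\ell)}\neq0$ is divisible by $\sigma^m$, so $\tilde F^{(\ell)}\ne0$. Its slot $j$ is proportional to $\Delta^\ell$. Comparing the lowest powers of $\sigma$ by (4) gives $\Theta\Delta^\ell\in(R-L)M+C$. This contradicts Lemma 3.

All clusters of $F$ therefore lie in $\mathfrak a=\mathfrak g\oplus\mathbb Ch$. In (1), take the components whose slot $j$ lies in $\mathbb C\Delta^3$ or in $R\mathfrak g$. They give $(\partial_j-\partial_{j-1})F=0$ for every $j$. Thus

$$F=\Xi\,\sigma^E/E!,\qquad \Xi\in\mathfrak a^{\otimes m}.\tag{6}$$

In other words, the coefficients do not depend on the positions of the clusters. Changing the marked cluster shows that $\Xi$ is cyclically invariant.

Since $N\ge w+2m$, we can choose a product $c$ of $m$ clusters from $\mathfrak a$, with all gaps at least two, such that $\langle c,Q\rangle\ne0$. Here $\langle\cdot,\cdot\rangle$ is the normalized Hilbert-Schmidt product. The operator $[H,c]$ has level $\Phi+1$, so

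$$\omega\langle c,Q\rangle=\langle[H,c],Q\rangle=0.$$

This proves (c) for the first class.

**Step 3: symmetrization.** The three-body operator in the Introduction has the form (6) with antisymmetric $\Xi$. Such tensors require a separate argument.

**Lemma 4.** *If $D^3\neq0$, the tensor $\Xi$ in (6) is symmetric.*

Take $a_1,\dots,a_m$, each in $\mathfrak g$ or equal to $h$, with total length $w$, and set $\hat h=H$. The product $\hat a_1\cdots\hat a_m$ is conserved and $w$-body. It reaches level $w+m$ only when its factors occupy $m$ separate clusters. Its tensor at that level is the sum of all permutations of $a_1\otimes\dots\otimes a_m$.

By Lemma 4, we can subtract a combination of these products so as to remove $F$. This lowers $(\Phi,m)$ lexicographically and does not raise the body order. Induction proves (a).

**Supports beyond half the ring.** Let $Q$ be $k$-local with $k\le2N/3-1$. Each of its components has a gap of at least $\gamma=\lceil N/3+1\rceil$ sites. We show that $Q$ is at most $N/3$-body.

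Suppose it is not. Then $\Phi>N/3+1$, so $E<2N/3-1\le 2\gamma-3$, and hence $E\le2\gamma-4$. Every configuration occurring in $F$ has some $e_j\ge\gamma-1$.

Assume first that $F\neq0$ for some $m\ge2$. Let $e^*$ be the least value of $e_1$ that occurs and satisfies $e_1\ge\gamma-1$. Consider the outputs of (1) with $e_1=e^*-1$. Their other entries are at most $E-e^*\le\gamma-3$.

A contribution through $\partial_j$ with $j\ne1$ would come from a configuration with $e_1=e^*-1$ and all other entries at most $\gamma-2$. No such configuration occurs. Therefore $R_1-L_2$ annihilates the coefficient of $t_1^{e^*}$ in $F$. Taking the greatest length in slot 1 contradicts the injectivity of $R$.

Hence only $m=1$ occurs at level $\Phi$. Then $F=v\,t^E/E!$, where $v$ has length $\ell=\Phi-1\ge3$ and $E\ge2$. Equation (1) reads $(R-\kappa L)v=0$. By Lemma 1, $\kappa=1$ and $v\propto\Delta^\ell$. Equation (2) now gives $\Theta\Delta^\ell\in(R-L)M+T$, contradicting Lemma 3.

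Thus $Q$ is at most $N/3$-body. This completes (c) and allows us to apply the induction of Step 3.

It remains to bound the degree. Every component of $Q$ has either at most two clusters or a gap larger than $N/3$. Subtracting a product of at most two factors preserves this property. If $m\ge3$ occurred in the induction, (6) would give a component with $m$ nearly equal gaps, all smaller than $N/3$. This is impossible, so (b) follows. ∎

*Discussion.*—The criterion of Ref. [3] decides more than the existence of local charges. For isotropic chains, failure of the Reshetikhin condition rules out every hidden conservation law up to an extensive body order, whatever the spatial arrangement of its terms.

We do not claim that the fraction $1/3$ in (a) is optimal. It arises because Lemma 2 is applied once to $F$ and once more to its differences. The theorem also does not cover quasi-local operators containing terms of arbitrarily high body order. On the integrable side, the example in the Introduction shows that few-body conserved quantities can depend on the cyclic order of distant sites, and we have not classified these.

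## End matter

### Known results used in the proofs

Write $n=2S+1$. Let $\Pi$ be the swap and $P^{(j)}$ the projector onto total spin $j$. The following Hamiltonians come from solutions of the Yang-Baxter equation [10,11]:

$$h^{\rm I}=\Pi,\qquad h^{\rm II}=\big(S+\tfrac12-(-1)^{2S}\big)\Pi-(-1)^{2S}nP^{(0)},$$

$$h^{\rm III}=\sum_j\Big(\sum_{i=1}^j\frac1i\Big)P^{(j)},\qquad h^{\rm IV}=P^{(0)},$$

and, for $S=3$,

$$h^{\rm V}=11P^{(0)}+7(P^{(1)}+P^{(5)})-11P^{(3)}-17(P^{(2)}+P^{(4)}+P^{(6)}).$$

They therefore have $D^3=0$, as do their rescalings and shifts. We do not assume that this list is complete.

We also use two facts from Lie theory.

- A Lie subalgebra of $\mathfrak{sl}_n$ containing $V^1$ is one of the following: $V^1$ itself; $\bigoplus_{l\text{ odd}}V^l$, which is $\mathfrak{so}_n$ for odd $n$ and $\mathfrak{sp}_n$ for even $n$; $G_2=V^1\oplus V^5$ for $n=7$; or $\mathfrak{sl}_n$ (Dynkin [12]).
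- For a simple Lie algebra of type $B$, $C$ or $G_2$ and rank at least two, $\Lambda^2\mathfrak g=\mathfrak g\oplus\mathfrak x$. Here $\mathfrak x$, the kernel of the bracket, is irreducible and is not the adjoint representation [13].

## Supplemental Material

Throughout, $D^3\neq0$, and $(x,y)={\rm Tr}(xy)/n$. Let $\tau$ be transposition with respect to the $SU(2)$-invariant bilinear form on $\mathbb C^n$, applied on every site. It reverses products, equals $(-1)^l$ on $V^l$, and fixes all two-site singlets.

### I. Structure of the growth maps (Lemma 1)

Lemmas S.1–S.3 are forms of the injectivity and uniqueness arguments of Refs. [2,3]. In Lemma S.3 we need the two operators to be independent unknowns.

**Lemma S.1.** *No nonzero $x\in\mathfrak s$ commutes with all of $V^l$, for any $l\ge1$. Consequently, $R$ and $L$ are injective.*

*Proof.* The span of $[V^l,V^l]$ is $SU(2)$ invariant. It is not orthogonal to $V^1$, because $(S^c,[r,s])=([S^c,r],s)$. Since $\mathfrak s$ is multiplicity free, this span contains $V^1$. Thus $x$ commutes with the spin operators and vanishes.

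The map $R$ acts on the last tensor factor by $x\mapsto\sum_\alpha c_\alpha[x,e_\alpha]\otimes e_\alpha$, so it is injective. The same argument applies to $L$. ∎

**Lemma S.2.** *If $Rv=Lv'$ with $v,v'\in M_\ell$ and $\ell\ge3$, then $v=Lz$ and $v'=Rz$ for some $z\in M_{\ell-1}$.*

*Proof.* The first two factors of $Lv'$ lie in $L\mathfrak s$. The injective map $R$ does not touch the first two factors of $v$, so $v=Lz$ for some $z$. Then $Lv'=RLz=LRz$, which gives $v'=Rz$. ∎

**Lemma S.3.** *Let $RX=LY$ with $X,Y\in M_2$. Then $X\in\mathfrak l\otimes\mathfrak s$. If also $Y\in\mathfrak l\otimes\mathfrak s$, then $X=Y\in\mathbb Ch$.*

*Proof.* Comparing the outer tensor factors and using injectivity gives $X\in\mathfrak l\otimes\mathfrak s$ and $Y\in\mathfrak s\otimes\mathfrak l$. Under the additional assumption we can write

$$X=\sum_\alpha c_\alpha e_\alpha\otimes Ae_\alpha,\qquad Y=\sum_\alpha c_\alpha Be_\alpha\otimes e_\alpha,$$

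with $A:\mathfrak l\to\mathfrak s$ and $B:\mathfrak l\to\mathfrak l$. The equation becomes

$$[Ar,s]=[r,Bs]\qquad(r,s\in\mathfrak l).\tag{S.1}$$

As in Ref. [3], pair it with the spin operators. Put $J_c={\rm ad}\,S^c$, and let $A_0$ be $A$ followed by the projection onto $\mathfrak l$. We obtain $J_cA_0=B^TJ_c$ for every $c$.

Consider the blocks $V^l\to V^{l'}$ of this equation. The pairs of blocks that solve it form an $SU(2)$ representation. Since ${\rm Hom}(V^l,V^{l'})$ is multiplicity free, a highest-weight solution has the form $(\alpha U,\beta U)$, with $U\neq0$ commuting with $J_+$. We have $\alpha\ne0$, since otherwise $\beta UJ_c=0$ for all $c$, and then $\beta=0$ as well.

Apply the three equations to the lowest vector $v\in V^l$, for which $Uv\ne0$.

- The $J_-$ equation shows that $Uv$ is a lowest vector of $V^{l'}$.
- The $J_+$ equation then gives $\alpha=\beta$, since $J_+Uv\ne0$.
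- The $J_z$ equation gives $l'=l$.

So $U$ has weight zero and is a scalar. It follows that $A_0=B$ acts as a scalar $b_l$ on each $V^l\subset\mathfrak l$.

Thus $Y$ is a singlet. So is $X$, because $R$ is injective and equivariant. Hence $A=B$. Equation (S.1) now gives $(b_l-b_{l'})[V^l,V^{l'}]=0$, and all the $b_l$ agree by Lemma S.1. ∎

In particular, for operators in $M_2$,

$$RX_1=LX_2\ \text{ and }\ RX_2=LX_3\quad\Longrightarrow\quad X_2\in\mathbb Ch.\tag{S.2}$$

**Lemma S.4.** *If $x,x'\in\mathfrak s$ and $Rx-Lx'\in\mathbb Ch$, then $x=x'\in\mathfrak g$.*

*Proof.* The operator $Rx-Lx'=[x_1+x'_2,h]$ has no singlet component, so it vanishes. The operators $x$ that admit such a partner form a Lie algebra $\mathfrak k\supset V^1$. The partner is unique by Lemma S.1. By swap symmetry, $x\mapsto x'$ is an automorphism of $\mathfrak k$, and it fixes $V^1$.

An inner automorphism fixing $V^1$ is trivial by Schur's lemma. In Dynkin's list, only $\mathfrak{sl}_n$ with $n\geq3$ has outer automorphisms, and the only one fixing $V^1$ is $-\tau$. In that case $h$ commutes with the action of $\mathfrak{sl}_n$ on $\mathbb C^n\otimes(\mathbb C^n)^*$. It is then a combination of $1$ and $h^{\rm IV}$, which contradicts $D^3\ne0$. ∎

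*Proof of Lemma 1.* Define $M'\subset M$ by

$$M'_1=\{x\in\mathfrak s:[x,\mathfrak l]\subset\mathfrak l\},\qquad M'_\ell=\mathfrak l\otimes\mathfrak s^{\otimes(\ell-1)}\quad(\ell\ge2).$$

Then $LM\subset M'$, and $Rv\in M'$ if and only if $v\in M'$. Thus $M/M'$ has type 0. Also $C\subset M'$.

We claim that $\mathcal N=M'_{\ge2}/T$ is a free $\mathbb C[R,L]$-module. By the Koszul criterion for graded modules, it suffices to show that $Rv=Lv'$ in $\mathcal N$ implies $(v,v')=(Lz,Rz)$ for some $z\in\mathcal N$.

Adding an element of $T$ to $v$ makes the equation hold in $M'$. For length two, Lemma S.3 gives $v=v'=0$ in $\mathcal N$. For greater lengths, Lemma S.2 supplies $z$, and $Rz\in M'$ implies $z\in M'$. This proves the claim.

Choose a basis $\{g_i\}$ of $\mathfrak g$ and extend it by $\{x_i\}$ to a basis of $M_1'$. By Lemma S.4, the elements $Rg_i$, $Rx_i$, $Lx_i$ are linearly independent in the lowest degree of $\mathcal N$. They therefore extend to a free basis. Consequently $M'/T$ is a direct sum of free modules and of the blocks

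$$\mathcal B(g)=\mathbb Cg\oplus\mathbb C[R,L]\,Rg,\qquad \mathcal B(x)=\mathbb Cx\oplus\mathbb C[R,L]\,Rx\oplus\mathbb C[R,L]\,Lx .$$

A free module is null, as one sees by filtering it by powers of $L$. The elements $Lx$ and $LRx$ generate a free submodule of $\mathcal B(x)$. The quotient has basis $x,Rx,R^2x,\dots$ and type 0. Hence $\mathcal B(x)$ is null.

The submodule generated by $\mathfrak g$ contains no singlets, so $C\cong T\oplus\bigoplus_i\mathcal B(g_i)$. It follows that $M/C$ is null. The submodule $C'=(R-L)C_{\ge2}$ is free, and $C/C'$ has type 1. Finally, $R-L$ is injective on $M/C$, and its kernel on $\mathcal B(g)$ is $\mathbb Cg$. ∎

### II. Vanishing for large gaps (Lemma 2)

We use the standard $\mathfrak{sl}_2$ proof of Lefschetz-type injectivity; see, for example, Ref. [14]. On polynomials in independent variables $u_i$ and $t_i$, set

$$\mathsf e=\sum_i u_i\frac{\partial}{\partial t_i},\qquad \mathsf f=\sum_it_i\frac{\partial}{\partial u_i}.$$

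These operators are adjoint for the inner product in which monomials are orthogonal and $\|u^at^b\|^2=a!\,b!$. Their commutator $[\mathsf e,\mathsf f]$ is the $u$-degree minus the $t$-degree. If $P$ has degree $\delta$ in $u$ and degree $E$ in $t$, then

$$\|\mathsf eP\|^2=\|\mathsf fP\|^2+(E-\delta)\|P\|^2.\tag{S.3}$$

In particular, $\mathsf e$ is injective on such polynomials when $E>\delta$.

A module of type $z$ is free over $\mathbb C[R]$. Each of its rank-one summands embeds in $\mathbb C[y]$, with length $\ell$ corresponding to $y^{\ell-1}$, and with $R=y$ and $L=zy$.

The operator $\mathcal E$ preserves the lexicographic filtration, so the leading part of $F$ solves (1). A nonzero component of that part is a polynomial of degree $\delta$ in $y_1,\dots,y_m$. It is annihilated by

$$\sum_ju_j\partial_j,\qquad u_j=y_j-\kappa_{j+1}z_{j+1}y_{j+1},$$

with cyclic indices. The determinant of the linear forms $u_j$ is $1-\kappa z_1\cdots z_m$. If it is nonzero, the $u_j$ are independent variables, and (S.3) forces $E\le\delta$. This proves (i).

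In case (ii), $\sum_ju_j=0$, and $u_1,\dots,u_{m-1},y_m$ are independent variables. In the coordinates $(t_1,\dots,t_{m-1},\sigma)$ the operator is $\sum_{i<m}u_i\,\partial/\partial t_i$. Treat $y_m$ and $\sigma$ as parameters. Then (S.3) bounds the degree in $t_1,\dots,t_{m-1}$ by $\delta$, which proves (ii). ∎

### III. Obstruction for long clusters (Lemma 3)

This is an explicit version, for clusters without gaps, of Hokkyo's reduction to three sites [2].

The component of $D$ supported exactly on $\{1,3\}$ is a two-site singlet, so it is even under $1\leftrightarrow3$. Since $D$ is odd, this component vanishes. Thus $D^3\in M_3$.

Write $h_i=h_{i,i+1}$. For $\ell\ge3$ put

$$U_\ell=[h_1+\dots+h_{\ell-1},\Delta^\ell]+\tfrac12[\Delta^\ell,h_{\ell-1}].$$

Let $a=h_{\ell-1}$, $b=h_\ell$, $y=\Delta^{\ell-1}$ and $u=[y,a]=\Delta^\ell$. Expanding the definition gives

$$U_{\ell+1}-[U_\ell,b]=[u,[a,b]]-\tfrac12[[u,a],b]-\tfrac12[[u,b],b].$$

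Since $[y,b]=0$, the Jacobi identity yields

$$[u,[a,b]]=[[u,a],b]-[[u,b],a],$$

$$[u,[a,b]]=[[u,b],a]+[y,[a,[a,b]]],$$

$$[[u,b],b]=[y,[[a,b],b]].$$

Averaging the first two identities and using the third, we obtain

$$U_{\ell+1}=[U_\ell,b]-\tfrac12\big[y,[[a,b],a+b]\big].$$

Let $\bar U_\ell$ be the $M_\ell$ component of $U_\ell$, and let $\nu$ be the $M_3$ component of $[[h_1,h_2],h_2]$. Using $\Delta^\ell=[h_1,[h_2,\dots]]$, we find

$$\bar U_\ell=\Theta\Delta^\ell+\tfrac12L^{\ell-3}\nu,\qquad \bar U_{\ell+1}=R\bar U_\ell-\tfrac12L^{\ell-2}D^3,\qquad \bar U_3=-D^3+\tfrac12\nu .$$

Modulo $(R-L)M$ we may replace $L$ by $R$ in these formulas. The terms containing $\nu$ cancel, leaving

$$\Theta\Delta^\ell\equiv-\frac{\ell-1}{2}\,R^{\ell-3}D^3\pmod{(R-L)M}.\tag{S.4}$$

Suppose Lemma 3 fails. Taking singlet parts in (S.4) gives $R^{\ell-3}D^3\in(R-L)M+T$.

We can remove the factors of $R$ one at a time. Suppose $v\in M_k$ with $k\ge3$, and $Rv=(R-L)v'+c\Delta^{k+1}$. Then $R(v-v'-c\Delta^k)=L(-v')$, and Lemma S.2 gives $v=(L-R)z+c\Delta^k$ for some $z$. Repeating this step, we arrive at

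$$D^3=(R-L)X+c\Delta^3,$$

where $X$ may be taken to be a two-site singlet.

The right side is odd under $\tau$, because it consists of single commutators of $\tau$-even operators. The left side comes from double commutators and is even. Hence $D^3=0$, a contradiction. ∎

### IV. Absence of Yangian-type terms

**Lemma S.5.** *Let $\Omega\in\Lambda^2\mathfrak g$, viewed as a two-site operator. If $[h,\Omega]$ lies in $R\mathfrak s+L\mathfrak s$ modulo one-site operators, then $\Omega=0$.*

*Proof.* Call such an $\Omega$ admissible. The admissible elements form a $\mathfrak g$-submodule of $\Lambda^2\mathfrak g$.

We have $\mathfrak g\ne\mathfrak{sl}_n$, since otherwise $h$ is a combination of $1$ and $h^{\rm I}$. By the facts in the End matter, a nonzero submodule contains $\mathfrak x$ or the adjoint representation. For $\mathfrak g=V^1$, only the latter case arises.

*Suppose $\mathfrak x$ is admissible.* Let $l$ be maximal with $V^l\subset\mathfrak g$. Thus $l=2S-1$ for $\mathfrak{so}_n$ with $n\ge5$, $l=2S$ for $\mathfrak{sp}_n$ with $n\ge4$, and $l=5$ for $G_2$.

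The element $\Omega=Y^{l,l}\wedge Y^{l,l-1}$ has $S^z$ weight $2l-1>2S$. No element of $\mathfrak s$, $R\mathfrak s$ or $L\mathfrak s$ has this weight. Hence $\Omega\in\mathfrak x$, and admissibility gives $[h,\Omega]=0$.

For $\mathfrak{so}_n$ and $\mathfrak{sp}_n$, we have $h=\alpha\Pi+\beta P^{(0)}+\text{const}$. Counting weights gives $\Omega P^{(0)}=P^{(0)}\Omega=0$, while $[\Pi,\Omega]=2\Pi\Omega\ne0$. So $\alpha=0$.

For $G_2$, the representations $\mathbf1,\mathbf7,\mathbf{14},\mathbf{27}$ in the two-site space contain the total spins $\{0\},\{3\},\{1,5\},\{2,4,6\}$, respectively. The operator $\Omega$ sends the spin-6 vector $|{-3},{-3}\rangle$ to a nonzero multiple of $|2\rangle\wedge|1\rangle$.

The spin-5 vector of weight 3 has nonzero coefficients on both $|2\rangle\wedge|1\rangle$ and $|3\rangle\wedge|0\rangle$. Therefore $|2\rangle\wedge|1\rangle$ has nonzero components of both spin 5 and spin 3. It follows that $h$ takes the same value on $\mathbf7$, $\mathbf{14}$ and $\mathbf{27}$.

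In every case $h$ is a combination of $1$ and $h^{\rm IV}$, which is excluded.

*Suppose the adjoint representation is admissible.* It is spanned by $\Omega^x=[\mathcal K,x_1-x_2]$ with $x\in\mathfrak g$, where $\mathcal K$ is the quadratic Casimir operator on two sites. The terms in the admissibility relation can be chosen equivariantly in $x$, and $\mathfrak g$ occurs only once in $\mathfrak s$. The swap-odd part of the relation is therefore

$$[h,\Omega^x+\alpha(x_1-x_2)]=\beta(x_1-x_2)$$

for constants $\alpha$ and $\beta$.

We now use the tensor product graph method [15]. The two-site space is multiplicity free under $\mathfrak g$. Let $\eta_i$ and $\mathcal K_i$ be the eigenvalues of $h$ and $\mathcal K$ on component $i$. Join two components by an edge if some $x_1-x_2$ has a nonzero block between them. Averaging the equations for the two opposite blocks of an edge eliminates $\alpha$ and gives

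$$(\eta_i-\eta_{i'})(\mathcal K_i-\mathcal K_{i'})=\beta.\tag{S.5}$$

The graph is connected, because the operators $x_1$ and $x_2$ generate all two-site operators. Edges join components of opposite swap parity. The trivial component can be joined only to the adjoint one. For $V^1$, an edge changes the total spin by one. These rules determine the edges, as listed below.

| $\mathfrak g$ | Edges $(i,i')$ | $\mathcal K_i-\mathcal K_{i'}$, up to scale | Solution of (S.5) |
|---|---|---|---|
| $V^1$ | $(j,j-1)$ | $j$ | $h^{\rm III}$ |
| $\mathfrak{so}_n$ | $({\rm Sym}^2_0,\Lambda^2),\ (\Lambda^2,\mathbf1)$ | $2,\ n-2$ | $h^{\rm II}$ |
| $\mathfrak{sp}_n$ | $({\rm Sym}^2,\Lambda^2_0),\ ({\rm Sym}^2,\mathbf1)$ | $2,\ n+2$ | $h^{\rm II}$ |
| $G_2$ | $(\mathbf{27},\mathbf{14}),\ (\mathbf{27},\mathbf7),\ (\mathbf{14},\mathbf1)$ | $1,\ 4,\ 6$ | $h^{\rm V}$ |

Equation (S.5) fixes $h$ up to scale and shift, and direct substitution verifies the last column. Each case has $D^3=0$, a contradiction. ∎

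### V. Exchange of neighboring clusters (Lemma 4)

Since $\Xi$ is cyclically invariant, it suffices to take $m\ge3$ and prove symmetry in the first two slots. Contract the other slots with $a_3,\dots,a_m$, each in $\mathfrak g$ or equal to $h$. This leaves a tensor $\Xi'\in\mathfrak a\otimes\mathfrak a$ of some total length $w'$.

If $w'=4$, then $\Xi'\propto h\otimes h$ is symmetric. It remains to treat $w'=2$ and $w'=3$.

**Reduction to a window.** Place $a_3,\dots,a_m$ on the ring in this order, with gaps of two sites, and call their product $c$. Put $W=4$ if $w'=2$, and $W=6$ if $w'=3$.

The remaining arc has $N-w+w'-2(m-3)$ sites. This is at least $W+4$, because $N\ge3w$ and $m\le w-w'+2$. Number its first sites $-1,0,\dots,W+2$, and let $I=\{0,\dots,W+1\}$.

Let $A$ be the normalized partial trace of $c^\dagger Q$ over the complement of $I$. Let $H_I$ be the open-chain Hamiltonian on $I$.

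The components of $A$ have level at most $\lambda=w'+2$. At level $\lambda$, those with two clusters have the position-independent coefficient $\Xi'$. Those with one cluster lie in $T$ by Step 1, so they are singlets.

For $b$ supported in $\{1,\dots,W\}$, conservation of $Q$ gives

$$\langle b,[H_I,A]\rangle=-\langle b\,[H,c],Q\rangle.\tag{S.6}$$

Every term of $[H,c]$ has level one higher than $c$ and is separated from $b$. In each term, one cluster has grown into $\Delta^3$ or into an element of $R\mathfrak g$.

Suppose $b$ has a definite support and is orthogonal to the singlets. The right side of (S.6) vanishes in each of the following cases.

- The level of $b$ is at least $\lambda$. Then the total level exceeds $\Phi$.
- The level is $\lambda-1$ and $b$ has one cluster. Then Step 1 applies, and $b$ is orthogonal to $\mathfrak g\oplus T$.
- The level is $\lambda-1$ and $b$ has two clusters. Then (6) applies, and the grown cluster is orthogonal to $\mathfrak a$.

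Remove the singlet part of $A$. Then **all components of $[H_I,A]$ inside $\{1,\dots,W\}$ with level at least $\lambda-1$ vanish**.

This property is unchanged if we subtract the non-singlet part of a product of $H_I$ and operators $\hat g_I=\sum_{i\in I}g_i$, since these commute with $H_I$.

**Two symmetry generators ($w'=2$).** Subtracting products $\hat g_I\hat g'_I$ removes the symmetric part of $\Xi'$. Its antisymmetric part $\Omega$ has no singlet component. We are left with

$$A=\sum_{x<y}\Omega_{xy}+\sum_xX_x+\sum_xp_x .$$

Here $X_x\in M_2$ acts on $(x,x+1)$ and has no singlet component, and $p_x\in\mathfrak s$ acts on site $x$.

Both legs of $\Omega$ lie in $\mathfrak g$, so

$$\Big[H_I,\sum_{x<y}\Omega_{xy}\Big]=\sum_x[h,\Omega]_{x,x+1}.$$

The components on $\{1,2,3\}$ and $\{2,3,4\}$ thus give $RX_1=LX_2$ and $RX_2=LX_3$. By (S.2), $X_2$ is a multiple of $h$ and hence zero.

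The component on $\{2,3\}$ now says that $[h,\Omega]=Rp_2-Lp_3$ modulo one-site operators. Lemma S.5 gives $\Omega=0$.

**A symmetry generator and an energy density ($w'=3$).** Write $\Xi'=(g+g')\otimes h+h\otimes g'$ with $g,g'\in\mathfrak g$. We must show that $g=0$. Subtracting $\hat g'_IH_I$ leaves

$$A=\sum_{x<y}g_xh_{y,y+1}+\sum_xZ_x+(\text{terms on at most two sites}).$$

Here $Z_x\in M_3$ acts on $(x,x+1,x+2)$ and has no singlet component. A telescoping sum gives

$$\Big[H_I,\sum_{x<y}g_xh_{y,y+1}\Big]=\sum_y[h_{y-1,y},\,g_{y-1}h_{y,y+1}].\tag{S.7}$$

Each term on the right acts on three consecutive sites. The components on four consecutive sites therefore give $RZ_x=LZ_{x+1}$ for $x=1,2,3$.

By Lemma S.2, $Z_x=Lz_x$ and $Z_{x+1}=Rz_x$ for some $z_x\in M_2$. Hence $Rz_1=Lz_2$ and $Rz_2=Lz_3$, and (S.2) gives $z_2\in\mathbb Ch$. So $Z_2$ is a singlet and must vanish.

Finally, take the component supported exactly on $\{2,4\}$. It has level $\lambda-1$. Terms on at most two sites cannot produce it, and among the $Z_x$ only $Z_2=0$ could. The sole contribution comes from (S.7) with $y=3$:

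$$0=\frac1n{\rm Tr}_3\,[h_{23},g_2h_{34}]=\sum_\alpha c_\alpha^2\,[e_\alpha,g]\otimes e_\alpha .$$

Thus $g$ commutes with $\mathfrak l$, and $g=0$ by Lemma S.1. This proves Lemma 4. ∎

## References

[1] N. Shiraishi, *Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field*, EPL **128**, 17002 (2019).

[2] A. Hokkyo, *Rigorous test for quantum integrability and nonintegrability*, arXiv:2501.18400.

[3] N. Shiraishi and M. Yamaguchi, *Dichotomy theorem separating complete integrability and non-integrability of isotropic spin chains*, arXiv:2504.14315.

[4] M. P. Grabowski and P. Mathieu, J. Phys. A **28**, 4777 (1995).

[5] A. Hokkyo, *Integrability from a single conservation law in quantum spin chains*, arXiv:2508.20713.

[6] M. Sanatani, N. Shiraishi, and F. Ishii, *A simple necessary and sufficient condition for Yang-Baxter integrability*, arXiv:2607.29660.

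[7] S. Sengoku and H. Watanabe, *Absence of nontrivial local conserved quantities in a class of U(1)-symmetric spin-1 chains*, arXiv:2608.17548.

[8] W.-M. Fan, K. Hao, Y.-Y. Chen, X.-H. Wang, K. Zhang, and V. Korepin, *Integrability landscape of Motzkin spin chains*, arXiv:2612.00796.

[9] Y. Chiba, Phys. Rev. B **109**, 035123 (2024), arXiv:2307.16703, Sec. VI A.

[10] T. Kennedy, J. Phys. A **25**, 2809 (1992).

[11] M. T. Batchelor and C. M. Yung, *Integrable SU(2)-invariant spin chains and the Haldane conjecture*, arXiv:cond-mat/9406072.

[12] E. B. Dynkin, Trudy Moskov. Mat. Obshch. **1**, 39 (1952); see also N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups* (Princeton University Press, 1988), Chap. 11.

[13] B. Kostant, Topology **3**, Suppl. 2, 147 (1965).

[14] R. A. Proctor, SIAM J. Algebraic Discrete Methods **3**, 275 (1982).

[15] N. J. MacKay, J. Phys. A **24**, 4017 (1991).
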